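# Principal components of multiplicative random matrices with arbitrary spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the principal components of $A^{1/2}UBU^*A^{1/2}$, where $U$ is Haar orthogonal or unitary, without assuming a spiked structure. The positive matrix $A$ is arbitrary, and $B$ is any well-conditioned matrix with an atomless limiting spectral distribution. We give a necessary and sufficient condition for an eigenvector of $A$ to have a non-vanishing overlap with some sample eigenvector. When it does, we find the joint limit law of the nearby eigenvalues and of the overlaps. This law is described by an explicit Gaussian matrix, which may be infinite. For power-law spectra, the $j$-th population component is lost at $j\asymp\sqrt N$. At an edge where the population density vanishes with exponent $t>1$, and under an explicit weak-noise condition, the BBP transition is discontinuous and there is a mobility edge at $j\asymp N^{(t-1)/(2t)}$. Both transitions have the same crossover law.

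*Keywords:* Free multiplicative convolution, Principal components, BBP transition, Mobility edge, Local laws.

## 1. Introduction

Principal component analysis (PCA) uses sample eigenvectors in place of population eigenvectors. The basic question is which population eigenvectors can be seen in this way. The spiked model of Johnstone [16] answers it when the population spectrum consists of a regular bulk and a few isolated eigenvalues. Many spectra are not of this kind. Their eigenvalues thin out gradually, and nothing marks where the bulk ends and the spikes begin.

In this paper we answer the question for an arbitrary population spectrum. We work with the data matrix
$$A^{1/2}UB^{1/2},\tag{1.1}$$
where $A$ and $B$ are positive definite and $U$ is Haar distributed. Taking $B$ to be a Wishart matrix gives Gaussian sample covariance matrices with population covariance $A$.

### 1.1. Some related results on sample eigenvectors

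For finitely many spikes, outliers and their eigenvectors undergo the BBP transition [2]; see [1, 7, 24] for sample covariance matrices. For invariant models, the limits of the outliers and overlaps were found in [4], and perturbations of rank $o(N)$ were studied in [12]. The closest work is that of Ding and Ji [10]. They treat (1.1) with finitely many spikes and obtain convergence rates down to the BBP scale. They assume single-cut densities with edge exponents in $(-1,1)$, which forces a square-root edge, and they point out that other behavior may occur otherwise.

Less is known without a square-root edge. Lee and Schnelli [20] proved Weibull statistics and partial localization for a fixed number of extreme eigenvalues of deformed Wigner matrices. Kwak, Lee and Park [19] obtained the eigenvalue statistics for sample covariance matrices. Discontinuous BBP transitions at such edges were recently analyzed in the physics literature [8]. For decaying spectra, perturbation theory gives sharp sufficient conditions for the consistency of PCA [14]. These results concern well-separated population eigenvalues, and they do not describe what happens when neighboring components start to mix.

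Such mixing is the subject of the Rosenzweig–Porter model [25], a diagonal matrix plus a small Gaussian matrix; see [5, 15, 18, 26]. We show that this model governs (1.1) wherever overlaps are macroscopic.

### 1.2. An overview of the results

The relevant scale is $N^{-1/2}$. Near a given energy, we call an eigenvalue of $A$ or $B$ *resonant* if it is within $O(N^{-1/2})$, on a relative scale, of the corresponding subordination point. The remaining eigenvalues enter through two numbers $\sigma_1,\sigma_2$.

Theorem 3.3 shows that a population eigenvector is visible if and only if it is resonant at an energy where the resonances are locally finite and $\sigma_1\sigma_2<1$. This extends the BBP threshold to arbitrary spectra. Theorem 3.1 gives the limit law at every such energy, as that of a Gaussian matrix indexed by the resonances. Corollaries 3.5 and 3.6 treat power-law spectra and edges without square-root behavior. To our knowledge, the criterion, the limit law for infinitely many resonances and the mobility edge are new even for Gaussian sample covariance matrices.

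We do not determine the order of the overlaps that vanish, nor the statistics at square-root edges (for free sums see [13]). We locate sample eigenvalues by their values and not by their ranks. Singular $B$ is not covered.

Section 2 defines the model and Section 3 states the results. Section 4 proves a local law and explains the strategy. Sections 5 and 6 contain the proofs of the main results.

**Conventions.** Limits are taken as $N\to\infty$ unless stated otherwise. We set $\mathcal I_1=\{1,\dots,N\}$ and $\mathcal I_2=\{N+1,\dots,2N\}$, and call these the two *sides*. We use $i,j\in\mathcal I_1$ and $\mu\in\mathcal I_2$, while $m,n,l$ are indices of either side and $[m]\in\{1,2\}$ is the side of $m$. We write $\operatorname{tr}=N^{-1}\operatorname{Tr}$, and $\operatorname{tr}_rM=N^{-1}\sum_{m\in\mathcal I_r}M_{mm}$. The $L^\ell$ norm of a random variable is $\|\cdot\|_\ell$.

## 2. Definition of the multiplicative model

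### 2.1. Some notations and assumptions

Let $U$ be Haar distributed on $O(N)$ or $U(N)$, and let $A=\operatorname{diag}(a_i)$ and $B=\operatorname{diag}(b_\mu)$. Put
$$\mathcal Q_1=A^{1/2}UBU^*A^{1/2},\qquad \mathcal Q_2=B^{1/2}U^*AUB^{1/2}.$$
Their common eigenvalues are $\lambda_k$, with orthonormal eigenvectors $\mathbf u_k$ and $\mathbf v_k$ respectively. The empirical spectral distributions of $A$ and $B$ are $\mu_A$ and $\mu_B$.

**Assumption 2.1.** The $a_i$ are arbitrary positive numbers. For a fixed $\tau>0$ we have $\tau\le b_\mu\le\tau^{-1}$, and $\mu_B$ converges weakly to a measure $\mu_\beta$ without atoms.

This assumption is in force throughout. It allows $B$ to have $o(N)$ spikes. Random $A$ and $B$ independent of $U$ are handled by conditioning.

We use the subordination functions of $\mu_A\boxtimes\mu_B$ [3, 6], normalized as in [10]. They are analytic self-maps of $\mathbb C_+$ satisfying
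$$\int\frac{a\,d\mu_A(a)}{a-\Omega_B(z)}=\int\frac{b\,d\mu_B(b)}{b-\Omega_A(z)}=\frac1{1-\Omega_A(z)\Omega_B(z)/z}.\tag{2.1}$$
Let $\mathsf a,\mathsf b$ be free with distributions $\mu_A,\mu_B$. Let $\nu_j$ be the distribution of $\mathsf a^{1/2}\mathsf b\mathsf a^{1/2}$ in the state given by the normalized spectral projection of $\mathsf a$ at $a_j$. By [6],
$$\int\frac{z}{\lambda-z}\,d\nu_j(\lambda)=\frac{\Omega_B(z)}{a_j-\Omega_B(z)}.\tag{2.2}$$
Thus $\nu_j$ is the free prediction for $\sum_k|\mathbf u_k(j)|^2\delta_{\lambda_k}$. Both measures satisfy
$$\int\lambda^{\pm1}\,d\nu\le a_j^{\pm1}/\tau.\tag{2.3}$$
We define
$$Z_j=\sup_{E>0}\nu_j\big([E,E(1+N^{-1/2})]\big).$$

### 2.2. The Gaussian model

For $E>0$ and $p,g\in\mathbb R$, define elements of $\mathbb R\cup\{\infty\}$ by
$$d_i=\sqrt N\Big(\frac1{p-E/a_i}-g\Big)^{-1},\qquad d_\mu=\sqrt N\Big(\frac1{p-b_\mu}-g\Big).\tag{2.4}$$
Here $E/p$ and $p-1/g$ play the roles of $\Omega_B(E)$ and $\Omega_A(E)$. Let $\mathcal J_L=\{m:|d_m|\le L\}$.

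**Definition 2.2.** A sequence $(E,p,g)$ is a *stable frame* if the following hold for $r=1,2$.

1. The numbers $p$ and $g$ have finite limits.
2. The measure $\sum_{m\in\mathcal I_r}\delta_{d_m}$ converges vaguely on $\mathbb R$ to a locally finite configuration $\mathcal P_r$.
3. For $L>0$ with $\pm L\notin\mathcal P_1\cup\mathcal P_2$, the following limits exist and are finite:
$$t_r(L)=\lim_N\sum_{m\in\mathcal I_r\setminus\mathcal J_L}\frac1{d_m},\qquad \sigma_r=\lim_{L\to\infty}\lim_N\sum_{m\in\mathcal I_r\setminus\mathcal J_L}\frac1{d_m^2}.$$
4. We have $\sigma_1\sigma_2<1$.

An index $m$ is *resonant* if $d_m$ stays bounded. We identify the resonant indices with the points of $\mathcal P_1$ and $\mathcal P_2$. Only values of $L$ as in item 3 are used. Note that
$$\epsilon_L:=\sum_{r}\sum_{d\in\mathcal P_r,\,|d|>L}d^{-2}\to0\qquad(L\to\infty).$$

Using the limits of $p$ and $g$, put $\chi_1=p$, $\chi_2=g(pg-1)$ and
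$$V=\frac1{1-\sigma_1\sigma_2}\begin{pmatrix}\sigma_2&1\\1&\sigma_1\end{pmatrix},\qquad \begin{pmatrix}\kappa_1\\ \kappa_2\end{pmatrix}=V\begin{pmatrix}\chi_2\\ \chi_1\end{pmatrix}.\tag{2.5}$$
Equivalently, $\kappa_1=\chi_1+\sigma_2\kappa_2$ and $\kappa_2=\chi_2+\sigma_1\kappa_1$.

We have $\kappa_1>0$. Indeed, $s=\sqrt N/d_\mu$ satisfies $b_\mu(1+gs)^2=p(1+gs)^2-s(1+gs)$. Averaging over $\mu\notin\mathcal J_L$ and letting $N\to\infty$, then $L\to\infty$, gives $\chi_1+\sigma_2\chi_2\ge\tau$. If $\mathcal P_2$ is nonempty, then $p-1/g$ is a limit of eigenvalues of $B$, so $\chi_2>0$ and $\kappa_2>0$.

Let $W$ be a centered Gaussian matrix, real symmetric in the orthogonal case and complex Hermitian in the unitary case. Its entries are independent up to symmetry, and $\mathbb E|W_{mn}|^2=V_{[m][n]}$. In the real case the diagonal variances are doubled, and in the complex case $\mathbb EW_{mn}^2=0$ for $m\ne n$. With $\kappa=\operatorname{diag}(\kappa_{[m]})$ and the limiting values of the $d_m$, define
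$$\mathcal W_L=\kappa^{-1/2}\Big(\operatorname{diag}\big(d_m-(Vt(L))_{[m]}\big)-W\Big)\kappa^{-1/2}\qquad\text{on }\mathcal J_L.\tag{2.6}$$
We denote its eigenvalues by $\omega_k$ and its orthonormal eigenvectors by $\psi_k$.

## 3. Main results

### 3.1. Eigenvalue and eigenvector statistics

Put $\widehat\lambda_k=\sqrt N(\lambda_k/E-1)$.

**Theorem 3.1 (Limit law).** *Let $(E,p,g)$ be a stable frame, and let $i,j,\mu,\mu'$ range over a fixed finite set $\mathcal J$ of resonant indices. The random measures*
$$\sum_k\delta_{\widehat\lambda_k},\qquad \sum_k\mathbf u_k(i)\overline{\mathbf u_k(j)}\,\delta_{\widehat\lambda_k},\qquad \sum_k\mathbf v_k(\mu)\overline{\mathbf v_k(\mu')}\,\delta_{\widehat\lambda_k}\tag{3.1}$$
*converge jointly in law, in the vague topology, as $N\to\infty$. The measures*
$$\sum_k\delta_{\omega_k},\qquad \frac{\chi_1}{\kappa_1}\sum_k\psi_k(i)\overline{\psi_k(j)}\,\delta_{\omega_k},\qquad \frac{\chi_2}{\kappa_2}\sum_k\psi_k(\mu)\overline{\psi_k(\mu')}\,\delta_{\omega_k}$$
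*converge jointly to the same limit as $L\to\infty$. The limiting measure with both indices equal to $m$ has total mass $\chi_{[m]}/\kappa_{[m]}$ almost surely.*

**Remark 3.2.** With one resonant index $m$, the theorem describes an outlier with Gaussian fluctuations and limiting overlap $\chi_{[m]}/\kappa_{[m]}$. With finitely many, it describes colliding outliers, including a collision of a spike of $A$ with a spike of $B$. With infinitely many, there need not be any gap of order one around $E$.

### 3.2. The threshold

**Theorem 3.3 (Visible principal components).** *For any sequence $j=j_N\in\mathcal I_1$, the following are equivalent.*

1. *$\max_k|\mathbf u_k(j)|^2\to0$ in probability.*
2. *$Z_j\to0$.*
3. *No subsequence admits a stable frame with $\lim p>0$ in which $j$ is resonant.*

*If $\liminf Z_j>0$, then $\lim_{c\downarrow0}\liminf_N\mathbb P(\max_k|\mathbf u_k(j)|^2\ge c)=1$.*

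**Remark 3.4.** If $j$ is resonant, then so is every $i$ with $|a_i/a_j-1|\le N^{-1/2}$. Hence the overlaps vanish whenever the number of such $i$ tends to infinity.

### 3.3. Two spectra without a spike–bulk separation

Let $W^0$ be a Gaussian matrix as above with off-diagonal variance one. For $0<\Delta<\infty$, the *crossover law* $\mathcal E(\Delta)$ is the limit, as $L\to\infty$, of the eigenvalues and eigenvectors of
$$\operatorname{diag}(n\Delta)_{|n|\le L}+W^0,$$
in the sense of Theorem 3.1. Its existence is part of the next corollary. In the complex case, its eigenvalue process was studied in [15] and approaches the sine process after rescaling as $\Delta\to0$.

**Corollary 3.5 (Power laws).** *Let $a_i=i^{-s}$ with $s>0$. Suppose that $\mu_\beta$ has mean $1$ and variance $\varsigma^2$, and that $j/\sqrt N\to x\in[0,\infty]$.*

1. *If $x=0$, then $\max_k|\mathbf u_k(j)|^2\to1$ in probability.*
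2. *If $0<x<\infty$, there is $E=(1+o(1))a_j$ such that the points $\widehat\lambda_k/\varsigma$ and the components $\mathbf u_k(j-n)$ converge to $\mathcal E(s/(\varsigma x))$.*
3. *If $x=\infty$, then $\max_k|\mathbf u_k(j)|^2\to0$ in probability.*

Next, let $\mu_\alpha$ be supported on $[a_-,a_+]\subset(0,\infty)$. Suppose its density $\rho$ is continuous and positive in the interior, and that
$$\rho(a)/(a_+-a)^t\to c_0>0\quad(a\uparrow a_+),\qquad t>1.$$
Define $a_i$ by $\mu_\alpha([a_i,a_+])=(i-\frac12)/N$, and suppose that $\|B\|\to b_+:=\max\operatorname{supp}\mu_\beta$. Assume that for some $q>b_+$,
$$\phi:=\int\frac{a\,d\mu_\alpha}{a-a_+}=\int\frac{b\,d\mu_\beta}{b-q},\qquad \varrho:=\frac{s_\alpha s_\beta}{\phi^2(\phi-1)^2}<1,\tag{3.2}$$
where $s_\alpha$ and $s_\beta$ are the variances of the two integrands. Condition (3.2) holds whenever $\mu_\beta$ is supported in a sufficiently short interval around $1$. Put
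$$\mathsf z_*=\frac{1-\varrho}{1+s_\beta/(\phi(\phi-1))}>0.$$

**Corollary 3.6 (Mobility edge and discontinuous BBP transition).** *Suppose that $j=o(N)$ and $\sqrt N\rho(a_j)\to x\in[0,\infty]$. The three cases below correspond to $j\ll N^{(t-1)/(2t)}$, $j\asymp N^{(t-1)/(2t)}$ and $j\gg N^{(t-1)/(2t)}$.*

1. *If $x=0$, there is an energy $E$ such that one $\widehat\lambda_k$ is asymptotically Gaussian and all others escape to infinity. Its eigenvector satisfies $|\mathbf u_k(j)|^2\to\mathsf z_*$ in probability.*
2. *If $0<x<\infty$, there is an energy $E$ such that the points $c_1\widehat\lambda_k$ and the components $\mathsf z_*^{-1/2}\mathbf u_k(j-n)$ converge to $\mathcal E(c_2/x)$. The constants $c_1,c_2>0$ depend only on $\mu_\alpha$ and $\mu_\beta$.*
3. *If $x=\infty$, then $\max_k|\mathbf u_k(j)|^2\to0$ in probability.*

*The first conclusion also holds for $j=1$ if $a_1$ is replaced by any spike $\widehat a\ge a_+$ with $\widehat a\to a_+$.*

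**Remark 3.7.** In the setting of [10], the overlap of a spike decreases continuously to zero at the threshold. Here it stays at $\mathsf z_*$ as the spike reaches the bulk. It keeps this value inside the bulk, and is lost only at depth $a_+-a_j\asymp N^{-1/(2t)}$.

## 4. Preliminary results and proof strategy

### 4.1. Centered variables and subordination

For $E>0$ and $z\in\mathbb C_+$, put $X=EA^{-1}$ and $Y=(E/z)B$, with entries $x_i$ and $y_\mu$. For complex $p$ and $g$, define
$$\xi=(p-X)^{-1}-g,\qquad \zeta=(p-Y)\big(1-g(p-Y)\big)^{-1},\tag{4.1}$$
$$S=\begin{pmatrix}\xi&0\\0&\zeta\end{pmatrix},\qquad \mathcal U=\begin{pmatrix}0&U\\U^*&0\end{pmatrix},\qquad R=(\mathcal U-S)^{-1}.$$
This change of variables goes back to Haagerup [11] and Lehner [21]. We write $S_m$ for the diagonal entries of $S$, and $R_{11},R_{22}$ for the diagonal blocks of $R$. Since $\mathcal UR\mathcal U=\mathcal U+S+SRS$, we have
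$$\operatorname{tr}_1R=\operatorname{tr}_2(S+SRS),\qquad \operatorname{tr}_2R=\operatorname{tr}_1(S+SRS).\tag{4.2}$$

Let $\mathsf G=(UYU^*-X)^{-1}$ and $\widetilde\zeta=U\zeta U^*$. Then $\mathsf G=(1+g\widetilde\zeta)(1-\xi\widetilde\zeta)^{-1}(\xi+g)$. Also $R_{11}=\widetilde\zeta(1-\xi\widetilde\zeta)^{-1}$ and $UR_{22}U^*=(1-\xi\widetilde\zeta)^{-1}\xi$. Hence
$$\begin{aligned}z(\mathcal Q_1-z)^{-1}&=X^{1/2}\mathsf GX^{1/2},&\mathsf G&=(\xi+g)+(\xi+g)R_{11}(\xi+g),\\ 1+z(\mathcal Q_2-z)^{-1}&=\tfrac EzB^{1/2}U^*\mathsf GUB^{1/2},&U^*\mathsf GU&=g(1+g\zeta)+(1+g\zeta)R_{22}(1+g\zeta).\end{aligned}\tag{4.3}$$
Using $X(\xi+g)=p(\xi+g)-1$ and (4.2), we also get
$$\operatorname{tr}X\mathsf G=pg-1+p\operatorname{tr}_2R+g(pg-1)\operatorname{tr}_1R+(2pg-1)\operatorname{tr}_1(SR).\tag{4.4}$$

We will modify $S$ freely within the following class.

**Definition 4.1.** Let $0<\eta\le1$. A diagonal matrix $S=\xi\oplus\zeta$ is *$(C_0,\eta)$-admissible* if the following hold.

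1. There is a Hermitian form $\Phi$ on $\mathbb C^2$, with coefficients bounded by $C_0$ and with $|\Phi(1,0)|+|\Phi(0,1)|\le C_0\eta$, such that
$$0,\xi_i\in\mathbb D_1:=\{s:\Phi(s,1)\ge0\},\qquad 0,\zeta_\mu\in\mathbb D_2:=\{s:\Phi(1,s)\le-\eta(1+|s|^2)/C_0\}.$$
2. We have $\operatorname{tr}|\xi|^2\le C_0$, $\operatorname{tr}|\zeta|^2\le C_0$ and $\operatorname{tr}|\xi|^2\operatorname{tr}|\zeta|^2\le1-1/C_0$.

Since $\Phi(1,0)\le-\eta/C_0$ and $\Phi(0,1)\ge0$, each $\mathbb D_r$ is a disc of radius $O(1/\eta)$. Admissibility is therefore preserved by three operations: multiplying $S$ by a number in $[0,1]$, setting entries to zero, and applying a doubly stochastic matrix to the entries of one side.

For (4.1), the natural form is
$$\Phi_0(f,h)=\operatorname{Im}\big[\,\overline{(f+gh)}\,\big(p(f+gh)-h\big)\big].$$
It satisfies
$$\begin{aligned}\Phi_0(\xi_i,1)&=0,&\Phi_0(1,\zeta_\mu)&=|1+g\zeta_\mu|^2\operatorname{Im}y_\mu,\\ \Phi_0(1,0)&=\operatorname{Im}p,&\Phi_0(0,1)&=\operatorname{Im}g+|g|^2\operatorname{Im}p.\end{aligned}\tag{4.5}$$
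Suppose that
$$|p|+|g|+\|Y\|\le C,\qquad -\operatorname{Im}y_\mu\asymp-\operatorname{Im}p\asymp\eta,\qquad -o(\eta)\le\Phi_0(0,1)\le C\eta.\tag{4.6}$$
Then $1+|\zeta_\mu|^2\le C'|1+g\zeta_\mu|^2$. So item 1 of Definition 4.1 holds with $\Phi=\Phi_0+c\eta(|f|^2+|h|^2)$ for a small $c>0$.

**Lemma 4.2.** *Let $z=Ee^{i\eta}$ with $0<\eta\le1$. Take $p=E/\Omega_B(z)$ and $g=\operatorname{tr}(p-X)^{-1}$. Then*
$$\operatorname{tr}\xi=\operatorname{tr}\zeta=0,\qquad c\eta\le-\operatorname{Im}p\le C/\eta.$$
*If $|\operatorname{Im}p|\le\Lambda\eta$ and $N\ge N_0(\Lambda)$, then $|p|+|g|\le C_\Lambda$, $|\operatorname{Im}g|\le C_\Lambda\eta$, and $S$ is $(C_\Lambda,\eta)$-admissible.*

*Proof.* We have $\operatorname{tr}\xi=0$ by the choice of $g$. By (2.1), $q:=p-1/g$ equals $E\Omega_A(z)/z$, and $\operatorname{tr}(Y-q)^{-1}=g$. Since $1+g\zeta=g^{-1}(Y-q)^{-1}$, this gives $\operatorname{tr}\zeta=0$.

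Write $s_1=\operatorname{tr}|\xi|^2$, $s_2=\operatorname{tr}|\zeta|^2$ and $s_3=\operatorname{tr}|1+g\zeta|^2\ge1$. Averaging the first line of (4.5), in which the cross terms drop out, yields
$$\Phi_0(0,1)=s_1|\operatorname{Im}p|,\qquad |\operatorname{Im}p|(1-s_1s_2)\ge c\eta s_3.$$
Taking the trace of $\zeta=(p-Y)(1+g\zeta)$ gives $|p|\le C\sqrt{s_3}$. These relations imply $c\eta\le|\operatorname{Im}p|\le C/\eta$.

Now let $|\operatorname{Im}p|\le\Lambda\eta$. Then $s_3\le C\Lambda$ and $1-s_1s_2\ge c/\Lambda$, so $|p|$ and $s_2$ are bounded. The entries of $1+g\zeta$ have mean one, so by Cauchy–Schwarz at least $cN/\Lambda$ of them exceed $1/2$ in modulus. The corresponding $y_\mu$ lie within $2/|g|$ of $q$. As $\mu_\beta$ has no atoms, $|g|\le C_\Lambda$.

It follows that $|\zeta_\mu|\ge c_\Lambda|p-y_\mu|$. Thus $s_2\ge c_\Lambda$, and so $s_1\le C_\Lambda$. The remaining claims follow from (4.5) and (4.6). ∎

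### 4.2. A local law on the scale $N^{-1/2}$

**Lemma 4.3.** *If $S$ is $(C_0,\eta)$-admissible, then*
$$\|S\|+\|R\|+\|S+SRS\|\le C/\eta.$$
*If in addition $S_m=0$, then*
$$\|R\mathbf e_m\|^2+\|R^*\mathbf e_m\|^2\le C(1+|R_{mm}|/\eta).$$

*Proof.* Let $\varphi=(h,k)$ solve $(\mathcal U-S)\varphi=(f_1,f_2)=f$. This means $Uk=\xi h+f_1$ and $U^*h=\zeta k+f_2$. By unitarity,
$$\sum_i\Phi\big((Uk)_i,h_i\big)=\sum_\mu\Phi\big(k_\mu,(U^*h)_\mu\big).\tag{4.7}$$
Definition 4.1 then gives $\eta\|\varphi\|^2\le C\|f\|(\|\varphi\|+\|f\|)$. Hence $R$ exists and $\|R\|\le C/\eta$. The same bound holds for $S+SRS=\mathcal UR\mathcal U-\mathcal U$.

Take $f=\mathbf e_m$ with $S_m=0$, and write $s=R_{mm}$. If $m\in\mathcal I_1$, then (4.7) gives
$$\eta\|\varphi\|^2/C_0\le-\Phi(1,s)\le C\eta+C|s|.$$
If $m\in\mathcal I_2$, it gives
$$\eta(\|\varphi\|^2-1-|s|^2)/C_0\le\Phi(s,1)\le C\eta+C|s|-\eta|s|^2/C_0.$$
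Rows are treated in the same way, since transposing $R$ replaces $U$ by $\overline U$. ∎

We use the Poincaré inequality on $SO(N)$ and $U(N)$, which follows from the logarithmic Sobolev inequality [22, Chapter 5]. Its standard $L^\ell$ form, for the Hilbert–Schmidt metric, is
$$\|F-\mathbb EF\|_\ell\le C_\ell N^{-1/2}\big\||\nabla F|\big\|_\ell,\qquad \ell\ge2.\tag{4.8}$$
An entry $R_{mn}$ is unchanged when we flip the sign of a row of $U$ with index outside $\{m,n\}$. So it has the same law on both components of $O(N)$, and (4.8) applies to it. Sign flips also show that $\mathbb ER_{mn}=0$ for $m\ne n$.

**Theorem 4.4 (Local law).** *For every $C_0$ there is $K_0$, and for every $C_0,C_1$ there are $\epsilon_1,C>0$, such that the following holds. Let $S$ be $(C_0,\eta)$-admissible with $\eta\ge K_0N^{-1/2}$. Suppose that*
$$\delta:=|\operatorname{tr}\xi|+|\operatorname{tr}\zeta|+N^{-1/2}\quad\text{satisfies}\quad\delta\le C_1\eta,\qquad \delta\|S\|\le\epsilon_1.$$
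*Then $\|R_{mn}\|_{16}\le C\delta$ for all $m,n$.*

*Proof.* Let $R^{(\mathcal K)}$ be the resolvent obtained by setting $S_m=0$ for $m\in\mathcal K$. For $m\in\mathcal K$, put $D_m^{(\mathcal K)}=(1-S_mR^{(\mathcal K)}_{mm})^{-1}$. Define
$$\Gamma=\max\big\{|\mathbb ER^{(\mathcal K)}_{mm}|:m\in\mathcal K,\ |\mathcal K|\le2\big\}.$$
Assume for now that $\Gamma\le C_2\delta$, where $C_2$ will depend only on $C_0$. Implied constants below may depend on $C_0,C_1,C_2$.

Since $|\nabla R_{mn}|\le2\|R^*\mathbf e_m\|\|R\mathbf e_n\|$, Lemma 4.3 and (4.8) give
$$\|R^{(\mathcal K)}_{mm}-\mathbb ER^{(\mathcal K)}_{mm}\|_{64}\le CN^{-1/2}\big(1+\|R^{(\mathcal K)}_{mm}\|_{64}/\eta\big),$$
with $C$ depending only on $C_0$. For large $K_0$, the fluctuating part on the right can be absorbed into the left side. Applying (4.8) also to the off-diagonal entry, we obtain
$$\|R^{(\mathcal K)}_{mm}\|_{64}\lesssim\delta,\qquad \|R^{(mn)}_{mn}\|_{64}\lesssim N^{-1/2}\quad(m\ne n).\tag{4.9}$$

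The product $S_mD_m^{(\mathcal K)}$ is a diagonal entry of $S+SRS$ for the model with $\mathcal K\setminus\{m\}$ set to zero. So it is $O(1/\eta)$ deterministically. Since $D^{(\mathcal K)}_m=1+S_mD^{(\mathcal K)}_mR^{(\mathcal K)}_{mm}$, we get $\|D_m^{(\mathcal K)}\|_{64}\lesssim1$.

The rank-one perturbation formula reads
$$R^{(m)}_{mm}=R^{(mn)}_{mm}+S_nD_n^{(mn)}R^{(mn)}_{mn}R^{(mn)}_{nm}.$$
If $[m]=[n]$, then $\mathbb ER^{(mn)}_{mm}=\mathbb ER^{(mn)}_{nn}$ by symmetry. Hence there are numbers $\theta_1,\theta_2$ such that every expectation in the definition of $\Gamma$ equals $\theta_{[m]}+O(\|S\|/N)$.

Write $s=R^{(m)}_{mm}$ and $D=D_m^{(m)}$. Then
$$R_{mm}=s+S_ms^2D,\qquad (S+SRS)_{mm}=S_m+S_m^2s+S_m^3s^2D.$$
Insert these in (4.2) and take expectations. Since $\operatorname{tr}_r|S|^3\le C_0\|S\|$, we find
$$\theta_1=\operatorname{tr}\zeta+\theta_2\operatorname{tr}\zeta^2+O(\|S\|\delta^2),\qquad \theta_2=\operatorname{tr}\xi+\theta_1\operatorname{tr}\xi^2+O(\|S\|\delta^2).$$
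By item 2 of Definition 4.1, this linear system has a bounded inverse. Therefore $\Gamma\le C_3\delta+O(\epsilon_1\delta)$, with $C_3$ depending only on $C_0$.

Choose $C_2=2(C_3+1)$ and then $\epsilon_1$ small. We have shown that $\Gamma\le C_2\delta$ implies $\Gamma\le C_2\delta/2$. The same holds along the path $uS$, $0\le u\le1$, with $\delta$ kept fixed. As $\Gamma$ is continuous along this path and vanishes at $u=0$, the assumption $\Gamma\le C_2\delta$ is true. The theorem now follows from (4.9) and
$$R_{mm}=D_m^{(m)}R^{(m)}_{mm},\qquad R_{mn}=D_m^{(m)}D_n^{(mn)}R^{(mn)}_{mn}.\qquad∎$$

### 4.3. Proof strategy

Concentration on the group is a standard route to local laws for Haar models; see [17]. It works on the scale $N^{-1/2}$, which is the scale needed here. The centered variables make it unnecessary to assume any regularity of the densities.

For Theorem 3.1, we first treat the case without resonances. There $\sqrt NR$ is asymptotically rotation invariant, and exact identities force it to be Gaussian. This step is related to the classification of invariant infinite matrices [23]. Finitely many resonances are then added by the Woodbury formula.

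The main difficulty is an infinite tail of resonances, since $\sum|d_m|^{-1}$ may diverge. We use that expectations are symmetric functions of the $S_m$. This allows us to average out the tail at a cost of only $\sum d_m^{-2}$, in the spirit of the Lindeberg principle for exchangeable variables [9].

For Theorem 3.3, we apply the local law at each energy on the smallest scale where it is available.

## 5. Proof of Theorem 3.1: the local statistics

In this section $\eta=KN^{-1/2}$ with $K\ge K_0$ fixed, and $T=\sqrt NR$.

### 5.1. The case without resonances

**Lemma 5.1.** *Consider finitely many admissible sequences $S$, each satisfying*
$$\|S\|=o(\sqrt N),\qquad \sqrt N\operatorname{tr}_rS\to t_r,\qquad \operatorname{tr}|S-S^0|^2\to0.$$
*The limits $t_r\in\mathbb C$ may depend on the sequence. The matrix $S^0$ is real, diagonal and common to all of them, with $\operatorname{tr}_r(S^0)^2\to\sigma_r$. Then, for finitely many indices and jointly for all the sequences,*
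$$T_{mn}\Rightarrow W_{mn}+\delta_{mn}(Vt)_{[m]},\tag{5.1}$$
*with the same $W$. Moreover, let $(\varpi_l)_{l\in\mathcal I_r}$ be deterministic weights with $\sum|\varpi_l|=O(1)$, $\max|\varpi_l|\to0$ and $\sum\varpi_l\to\varpi$. Then, in $L^2$,*
$$\sum_l\varpi_lT_{ll}\to\varpi(Vt)_r,\qquad \sum_l\varpi_lT'_{ml}T_{ln}\to\varpi\,\delta_{mn}V_{r[m]},\tag{5.2}$$
*where $T'$ and $T$ correspond to any two of the sequences.*

*Proof.* Theorem 4.4 bounds all entries of $T$ in $L^{16}$, also after finitely many $S_m$ are set to zero. Enlarge the family by the conjugates $\overline S$. Their matrices are $T^*$, so they obey the same bounds.

By the resolvent identity, setting $S_m=0$ on a bounded set $\mathcal K$ changes each entry of $T$ by $O(\|S\|/\sqrt N)=o(1)$ in $L^8$. The resulting family is invariant in law under conjugation by rotations of $\mathcal K\cap\mathcal I_1$ and $\mathcal K\cap\mathcal I_2$. So, along a subsequence, the finite blocks converge in law to blocks of infinite arrays $\mathsf T$ indexed by $\mathbb N\sqcup\mathbb N$. The limit does not depend on the indices chosen on each side, and it is invariant under finite rotations of each side.

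Let $F_l$ be $T_{ll}$ or $T'_{ml}T_{ln}$. Then $\mathbb EF_l\overline{F_{l'}}$ converges to a constant, uniformly over distinct $l,l'\in\mathcal I_r\setminus\{m,n\}$. Expanding the square, we get for any weights of bounded $\ell^1$ norm
$$\mathbb E\Big|\sum_l\varpi_lF_l\Big|^2\le C\Big|\sum_l\varpi_l\Big|^2+C\max_l|\varpi_l|+o(1).\tag{5.3}$$
Thus the sums in (5.2) may be replaced by $\varpi$ times the plain averages over $\mathcal I_r$. Also, a plain average is within $O(M^{-1/2})+o(1)$ of the average over $M$ fixed indices.

Apply this to (4.2), with the weights $S_l^2/N$. We get
$$\operatorname{tr}_1T=t_2+\sigma_2\operatorname{tr}_2T+o(1),\qquad \operatorname{tr}_2T=t_1+\sigma_1\operatorname{tr}_1T+o(1).$$
This proves the first limit in (5.2).

For the second limit, let $P_r$ be the projection onto side $r$. From $\mathcal UP_r\mathcal U=P_{3-r}$ we have
$$R'P_{3-r}R=(1+R'S')P_r(1+SR).$$
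Take the $(m,n)$ entry and use the weights $S'_lS_l/N$. The averages $\Psi_r=N^{-1}\sum_{l\in\mathcal I_r}T'_{ml}T_{ln}$ then satisfy
$$\Psi_{3-r}=\delta_{mn}\mathbf 1([m]=r)+\sigma_r\Psi_r+o(1).$$
The solution is $\Psi_r=\delta_{mn}V_{r[m]}+o(1)$, which proves (5.2).

Subtract $\operatorname{diag}((Vt)_{[m]})$ from each array $\mathsf T$. By (5.2) and (5.3), averages over the first $M$ indices $l$ of side $r$ satisfy
$$\frac1M\sum_l\mathsf T_{ll}\to0,\qquad \frac1M\sum_l\mathsf T'_{ml}\mathsf T_{ln}\to\delta_{mn}V_{r[m]}\qquad\text{in }L^2\text{ as }M\to\infty.\tag{5.4}$$
The family is closed under adjoints, so $M^{-1}\sum_l|\mathsf T_{lm}-\mathsf T'_{lm}|^2\to0$. By exchangeability, all the arrays have the same off-diagonal entries. By rotation invariance, they then differ by a scalar on each side, and this scalar vanishes by (5.4). Hence they all equal one Hermitian array, which is real in the orthogonal case.

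Let $\mathsf T_M$ be its corner with $M$ indices on each side. By (5.4), $\mathbb E\operatorname{Tr}\mathsf T_M^4=o(M^4)$, so $\|\mathsf T_M\|=o(M)$ in probability. The squared Hilbert–Schmidt norm of its $(r,r')$ block is $M^2(V_{rr'}+o(1))$, and its diagonal blocks have trace $o(M)$.

By invariance, a fixed corner has the law of $(o_m^*\mathsf T_Mo_n)$. Here the $o_m$ are columns of two independent Haar matrices, one on each side, independent of $\mathsf T_M$. The $o_m$ are the Gram–Schmidt orthonormalization of Gaussian vectors with entries of variance $1/M$, and the change of basis tends to the identity. So we may replace them by these Gaussian vectors.

Conditionally on $\mathsf T_M$, each real linear combination of the entries is now a Gaussian quadratic form. Its operator norm and mean tend to zero, and its variance tends to that of the same combination of entries of $W$. It is therefore asymptotically normal. Letting $M\to\infty$ proves (5.1). The limit does not depend on the subsequence. ∎

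### 5.2. Averaging the spectrum

**Lemma 5.2.** *Let $S^1,\dots,S^u$ satisfy the hypotheses of Theorem 4.4 with $\delta=O(N^{-1/2})$, and put $c_m=N^{-1/2}(S^1_m,\dots,S^u_m)$. Fix a finite index set $\mathcal J$. Let $f$ be a function, with bounded first and second derivatives, of the quantities*
$$(T_{mn})_{m,n\in\mathcal J},\qquad \operatorname{tr}_1T,\qquad \operatorname{tr}_2T,\qquad \operatorname{tr}_1(ST)\tag{5.5}$$
*for these $u$ matrices. If the $c_m$ with $m$ in a set $I\subset\mathcal I_r\setminus\mathcal J$ are replaced by their average, then $\mathbb Ef$ changes by at most $C\sum_{m\in I}|c_m|^2$. The constant does not depend on $I$.*

*Proof.* Write $F(c)=\mathbb Ef$. Doubly stochastic transformations of the entries in $I$ preserve the hypotheses of Theorem 4.4. The derivative of $T_{mn}$ with respect to $S_l/\sqrt N$ is $T_{ml}T_{ln}$. Hence every second partial derivative of $F$ is bounded, at $c$ and at all such transforms of $c$.

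The function $F$ is symmetric in $(c_m)_{m\in I}$. So $\nabla_mF$ at $c$ equals $\nabla_nF$ at the point where $c_m$ and $c_n$ are exchanged. Integrating along the segment between these two points gives
$$|\nabla_mF-\nabla_nF|\le C|c_m-c_n|.$$
This holds all along the segment from $c$ to its average. The derivative of $F$ along that segment is
$$\frac1{2|I|}\sum_{m,n\in I}(c_n-c_m)\cdot(\nabla_mF-\nabla_nF)=O\Big(\sum_{m\in I}|c_m|^2\Big).\qquad∎$$

### 5.3. Proof of Theorem 3.1

**Step 1: Moving the frame.** For $w\in\mathbb C_+$, define $S(w)$ by (4.1) with
$$z=E\Big(1+\frac w{\sqrt N}\Big),\qquad p(w)=p-\frac{\kappa_1w}{\sqrt N},\qquad g(w)=g+\frac{\kappa_1(\sigma_1+g^2)w}{\sqrt N}.$$
At $w=0$ the entries are $\sqrt N/d_m$. On side $r$, the entry $S_m(w)$ is the image of $S_m(0)$ under a Möbius map that does not depend on $m$. Differentiating (4.1) in $w/\sqrt N$ at $0$, we find that the generators of these two maps are
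$$\kappa_1\big((s+g)^2-\sigma_1-g^2\big)\quad\text{and}\quad(p-\kappa_1)(1+gs)^2-s(1+gs)+\kappa_1(\sigma_1+g^2)s^2.$$
By (2.5), in the limit each is $\kappa_r(s^2-\sigma_r)$ plus a multiple of $s$. Therefore, for fixed $w$,
$$c_m(w):=\frac{S_m(w)}{\sqrt N}=\frac{1+O(N^{-1/2})}{d_m-(\kappa_r+o(1))w}-\frac{(\kappa_r\sigma_r+o(1))w}N,\qquad m\in\mathcal I_r,\tag{5.6}$$
where the error terms do not depend on $m$. Summing over $m$, the terms in $\kappa_r\sigma_rw$ cancel. We obtain
$$\begin{aligned}\sum_{m\in\mathcal I_r\setminus\mathcal J_L}c_m(w)&\to t_r(L)+e_r(w),\qquad e_r(w):=\sum_{d\in\mathcal P_r,\,|d|>L}\frac{\kappa_rw}{d(d-\kappa_rw)},\\ \sum_{m\in\mathcal I_r}|c_m(w)|^2&\to\sigma_r+\sum_{d\in\mathcal P_r}|d-\kappa_rw|^{-2}.\end{aligned}\tag{5.7}$$

Let $K$ be large and let $w$ lie in the disc $\mathbb B=\{|w-iK|<1\}$. Conditions (4.6) hold, because $\Phi_0(0,1)=(\kappa_1\sigma_1+o(1))\operatorname{Im}w/\sqrt N$. Use (5.7) with one fixed $L$ and dominated convergence. As $K\to\infty$, the last sum in (5.7) tends to zero, and
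$$\limsup_N\sqrt N\,\delta=o(K),\qquad \limsup_N\|S(w)\|/\sqrt N=O(1/K).$$
So Theorem 4.4 applies for large $K$, with constants independent of $K$. It gives
$$\limsup_N\max_{m,n}\|T_{mn}(w)\|_{16}=o(K).\tag{5.8}$$
We now fix such a $K$.

**Step 2: The observables.** We have
$$N^{-1/2}\operatorname{Im}\frac z{\lambda_k-z}=\frac{\lambda_k}E\operatorname{Im}\frac1{\widehat\lambda_k-w}.$$
Thus the imaginary parts of the resolvents in (4.3), divided by $\sqrt N$, give the Poisson integrals of the measures (3.1), up to the factor $\lambda_k/E$. This factor tends to one uniformly for bounded $\widehat\lambda_k$.

Let $\mathsf c=\operatorname{diag}(c_m(w))$. By (4.3), on the indices $\mathcal J\cap\mathcal I_r$,
$$N^{-1/2}z(\mathcal Q_r-z)^{-1}=\chi_r(\mathsf c+\mathsf cT\mathsf c)+o(1).\tag{5.9}$$
By (4.4), for a real constant $c_*$,
$$N^{-1/2}\operatorname{Im}\operatorname{Tr}z(\mathcal Q_1-z)^{-1}=c_*\operatorname{Im}w+\operatorname{Im}\big[\chi_1\operatorname{tr}_2T+\chi_2\operatorname{tr}_1T+(2pg-1)\operatorname{tr}_1(ST)\big]+o(1).\tag{5.10}$$
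It therefore suffices to find the joint law of the quantities (5.5) at finitely many points of $\mathbb B$.

**Step 3: Removing the tail.** Take $L$ large, with $\mathcal J\subset\mathcal J_L$. Let $I_r$ consist of the $M$ indices of $\mathcal I_r\setminus\mathcal J_L$ with the smallest $|d_m|$. Recall that a square-summable sequence has partial sums $o(\sqrt M)$. So, if $M\to\infty$ slowly enough with $N$,
$$\sum_{m\in I_r}|c_m|^2\le C\epsilon_L+o(1),\qquad \frac1M\Big|\sum_{m\in I_r}c_m\Big|^2\to0,\qquad \sum_{m\in\mathcal I_r\setminus(\mathcal J_L\cup I_r)}d_m^{-2}\to\sigma_r.$$
Let $\bar S$ be obtained from $S$ by averaging over $I_1$ and over $I_2$, and let $\bar T$ be its rescaled resolvent. By Lemma 5.2, replacing $S$ by $\bar S$ changes expectations of smooth functions of (5.5) by $O(\epsilon_L)+o(1)$.

**Step 4: The Gaussian limit.** Let $S^\circ$ be $\bar S$ with the entries on $\mathcal J_L$ set to zero. Let $S^0$ equal $S(0)$ outside $\mathcal J_L\cup I_1\cup I_2$, and zero on that set. By (5.6), (5.7) and Step 3, the matrices $S^\circ(w)$ satisfy the hypotheses of Lemma 5.1, with $t=t(L)+e(w)$.

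The Woodbury formula gives
$$\bar T=T^\circ+T^\circ_{\cdot\,\mathcal J_L}\,\mathcal G\,T^\circ_{\mathcal J_L\,\cdot},\qquad \mathcal G=\big(\mathsf c^{-1}_{\mathcal J_L}-T^\circ_{\mathcal J_L\mathcal J_L}\big)^{-1}=(\mathsf c+\mathsf c\bar T\mathsf c)_{\mathcal J_L\mathcal J_L}.$$
By (5.1), $\mathcal G$ converges in law, jointly in $w$, to
$$\mathcal G_L(w)=\Big(\kappa^{1/2}(\mathcal W_L-w)\kappa^{1/2}-\operatorname{diag}\big((Ve(w))_{[m]}\big)\Big)^{-1}.$$
Since $e(w)=O(\epsilon_L)$, the matrix being inverted has imaginary part at most $-c$, with $c>0$ independent of $L$.

By (5.2), we also have $\operatorname{tr}_1(\bar S\bar T)\to0$ and
$$\operatorname{tr}_r\bar T=(Vt)_r+\sum_{m\in\mathcal J_L}V_{r[m]}\mathcal G_{mm}+o(1).$$
Now $\chi_1V_{2r}+\chi_2V_{1r}=\kappa_r$ by (2.5). So the imaginary part of the bracket in (5.10), evaluated for $\bar S$, converges to $\operatorname{Im}\operatorname{Tr}\kappa\mathcal G_L+O(\epsilon_L)$.

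Theorem 4.4 applies to $\bar S$ uniformly in $L$, so $\operatorname{Im}\operatorname{Tr}\kappa\mathcal G_L$ is tight in $L$. Hence so is $\|\mathcal G_L\|_{\mathrm{HS}}^2\le C\operatorname{Im}\operatorname{Tr}\kappa\mathcal G_L$. By the resolvent identity, deleting $e(w)$ changes $\mathcal G_L$ by at most $C\epsilon_L\|\mathcal G_L\|^2_{\mathrm{HS}}$ in trace norm.

We conclude the following at finitely many points of $\mathbb B$. As $N\to\infty$ and then $L\to\infty$, the joint law of (5.9) and (5.10) becomes arbitrarily close to that of
$$\frac{\chi_r}{\kappa_r}(\mathcal W_L-w)^{-1}\big|_{\mathcal J\cap\mathcal I_r}\qquad\text{and}\qquad c_*\operatorname{Im}w+\operatorname{Im}\operatorname{Tr}(\mathcal W_L-w)^{-1}.$$
In particular, the sequence in $N$ and the sequence in $L$ both converge, to the same limit.

**Step 5: Conclusion.** Consider nonnegative harmonic functions on $\mathbb C_+$. By Harnack's inequality, a family of them is tight if its values at one point are tight. They are determined by their values on $\mathbb B$. Their locally uniform convergence implies vague convergence of the boundary measures on $\mathbb R$, and a multiple of $\operatorname{Im}w$ does not affect these measures.

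Apply this to the traces and to the quadratic forms of the two families, and polarize. This proves the convergence statement.

Finally, (5.6), (5.8) and (5.9) show that the limiting Poisson integral $H_m$ with both indices equal to $m$ satisfies $KH_m(iK)\to\chi_{[m]}/\kappa_{[m]}$ in probability as $K\to\infty$. This limit is the total mass. ∎

## 6. Proofs of Theorem 3.3 and Corollaries 3.5 and 3.6: the threshold

### 6.1. Proof of Theorem 3.3

By scaling $A$, we may assume that $a_j=1$, so that $x_j=E$. For $z=Ee^{i\eta}$ and $p=E/\Omega_B(z)$, equation (2.2) gives
$$h(E,\eta):=\int\operatorname{Im}\frac z{\lambda-z}\,d\nu_j(\lambda)=\frac{E|\operatorname{Im}p|}{|p-E|^2}.\tag{6.1}$$
With $u=\log(\lambda/E)$, the integrand equals $\sin\eta/(2\cosh u-2\cos\eta)$. It is at most $C\eta/(u^2+\eta^2)$, and it is at least $c/\eta$ when $|u|\le\eta$.

**Statement 2 implies statement 1.** Fix $\epsilon>0$. By (2.3), eigenvalues outside $[\epsilon,1/\epsilon]$ have overlap at most $\epsilon/\tau$.

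Choose a large $\Lambda$, and then a large $K$. For $E\in[\epsilon,1/\epsilon]$, let $\eta=\eta(E)$ be the least number in $[KN^{-1/2},1]$ with $|\operatorname{Im}p|\le\Lambda\eta$. It exists by Lemma 4.2. There are two cases.

- If $\eta>KN^{-1/2}$, then $|\operatorname{Im}p|=\Lambda\eta$. By (6.1), $\eta h\le\vartheta:=1/(\epsilon\Lambda)$.
- If $\eta=KN^{-1/2}$, then $\eta h\le CKZ_j$. This is also at most $\vartheta$ for large $N$.

Lemma 4.2 and Theorem 4.4 give $\|R_{jj}\|_2\le C_\Lambda N^{-1/2}$. Let $\widehat h=\operatorname{Im}[z(\mathcal Q_1-z)^{-1}_{jj}]$. By (4.3) and $|\operatorname{Im}p|\ge c\eta$,
$$\|\widehat h-h\|_2\le\frac{C_\Lambda E}{\sqrt N|p-E|^2}\le\frac{C_\Lambda h}{\sqrt N\eta}.$$
Chebyshev's inequality then yields
$$\mathbb P(\eta\widehat h>2\vartheta)\le\frac{C_\Lambda}{\vartheta}\,\frac{\eta h}{N\eta^2}.\tag{6.2}$$

Cover $[\log\epsilon,-\log\epsilon]$ by finitely many of the intervals $(\log E-\eta(E),\log E+\eta(E))$, with no point in more than two of them. Over the intervals whose $\eta$ lies in one dyadic range, the sum of $\eta h$ is at most $C$, by the upper bound on the integrand. Hence the probabilities (6.2) sum to at most $C_\Lambda/(\vartheta K^2)$.

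Outside these events, the lower bound on the integrand gives
$$\max_k|\mathbf u_k(j)|^2\le C\vartheta+\epsilon/\tau.$$
Let $N\to\infty$, then $K\to\infty$, then $\Lambda\to\infty$, and finally $\epsilon\to0$.

**Statement 3 implies statement 2.** Suppose that $\nu_j([E,E(1+N^{-1/2})])\ge c$ along a subsequence. Then $E\asymp1$ by (2.3). Let $p_*,g_*,S^*$ be the quantities of Lemma 4.2 at $\eta=N^{-1/2}$. Since $h\ge c\sqrt N$, equation (6.1) gives $|p_*-E|\le CN^{-1/2}$. So Lemma 4.2 applies with a fixed $\Lambda$.

Take $p=\operatorname{Re}p_*$ and $g=\operatorname{Re}g_*$. Then $p\asymp1$ and $d_j$ is bounded. On each side, $\sqrt N/d_m$ is the image of $S_m^*$ under a Möbius map whose matrix is $1+O(N^{-1/2})$. This has two consequences.

First, $m\in\mathcal J_L$ forces $|S_m^*|\ge c_L\sqrt N$. Since $\operatorname{tr}|S^*|^2=O(1)$, the cardinality of $\mathcal J_L$ is bounded.

Second, for large $L$ and $m\notin\mathcal J_L$,
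$$|S_m^*|\le2\sqrt N/L,\qquad \sqrt N/d_m=S_m^*+O\big(N^{-1/2}(1+|S_m^*|^2)\big).$$
Recall that $\operatorname{tr}_rS^*=0$ and $\|S^*\|=O(\sqrt N)$. We obtain
$$\sum_{m\in\mathcal I_r\setminus\mathcal J_L}\frac1{d_m}=O_L(1),\qquad \sum_{m\in\mathcal I_r\setminus\mathcal J_L}\frac1{d_m^2}\le(1+C/L)\operatorname{tr}_r|S^*|^2+o(1).$$
Since $\operatorname{tr}_1|S^*|^2\operatorname{tr}_2|S^*|^2\le1-c$, a diagonal argument gives a further subsequence along which $(E,p,g)$ is a stable frame.

**Statement 1 implies statement 3.** Suppose that such a frame exists along a subsequence. By Theorem 3.1, the limiting measure for the pair $(j,j)$ has mass $\chi_1/\kappa_1>0$, and the limiting eigenvalue process is locally finite. So, with probability arbitrarily close to one, some bounded window carries overlap mass bounded below and contains boundedly many eigenvalues. Thus $\max_k|\mathbf u_k(j)|^2$ is bounded away from zero in probability along this subsequence.

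The last assertion of the theorem follows by applying the two preceding arguments to every subsequence. ∎

### 6.2. Proofs of Corollaries 3.5 and 3.6

In both corollaries, the case $x=\infty$ follows from Remark 3.4. For $x<\infty$ we construct a frame. Put
$$\phi_N=\frac1N\sum_{i\ne j}\frac{a_i}{a_i-a_j},\qquad E=pa_j,\qquad g=\phi_N/p,$$
and choose $p$ so that $\sum_\mu1/d_\mu=0$. Then
$$d_j=0,\qquad \frac{\sqrt N}{d_i}=\frac1p\Big(\frac{a_i}{a_i-a_j}-\phi_N\Big),\qquad \sum_{i\ne j}\frac1{d_i}=\frac g{\sqrt N}.\tag{6.3}$$
In both cases below, $\mathcal P_2$ is empty and $\mathcal P_1$ is symmetric about the origin. Hence $t_1(L)=t_2(L)=0$.

*Proof of Corollary 3.5.* The quantity $a_i/|a_i-a_j|$ is at most $Cj/|i-j|$ for $i\le2j$, and at most $C(j/i)^s$ for $i>2j$. Therefore $\phi_N\to0$, and for $M\ge0$,
$$\frac1N\sum_{|i-j|>M}\frac{a_i^2}{(a_i-a_j)^2}\le\frac{Cj^2}{N(M+1)}+o(1).$$
The intermediate value theorem gives a choice of $p$ with $p\to1$, and then $g\to0$.

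By (6.3), $d_{j-n}\to sn/x$ if $x>0$. If $x=0$, then $j$ is the only resonant index. We get a stable frame with $\sigma_1=0$ and $\sigma_2=\varsigma^2$. So $\chi_1=\kappa_1=1$ and $V_{11}=\varsigma^2$, and Theorem 3.1 gives the result. ∎

*Proof of Corollary 3.6.* For $i\ge2j$ we have $|a_i-a_j|\ge c(a_+-a_i)$. The function $(a_+-a)^{-2}$ is $\mu_\alpha$-integrable, because $t>1$. By dominated convergence, these indices contribute $\phi$ and $\phi^2+s_\alpha$ to the first two empirical moments of $a_i/(a_i-a_j)$.

For $i<2j$ we have $|a_i-a_j|\ge c|i-j|/(N\rho(a_j))$. These indices contribute $O(\rho(a_j)\log N)=o(1)$ to the first moment. Those with $|i-j|>M$ contribute $O(N\rho(a_j)^2/(M+1))$ to the second moment. In particular, $\phi_N\to\phi$.

By strict monotonicity, there is $q_N\to q$ with $\operatorname{tr}B(B-q_N)^{-1}=\phi_N$. The choice $p=q_N\phi_N/(\phi_N-1)$ gives $p-1/g=q_N$ and $\sum_\mu1/d_\mu=0$. No index $\mu$ is resonant, since $q>b_+$.

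By (6.3), $d_{j-n}\to pn/(a_+x)$ if $x>0$. If $x=0$, then $j$ is the only resonant index. Moreover,
$$\sigma_1=\frac{s_\alpha}{p^2},\qquad \sigma_2=\frac{s_\beta}{g^4q^2},\qquad \sigma_1\sigma_2=\varrho,\qquad \frac{\chi_1}{\kappa_1}=\mathsf z_*.$$
Theorem 3.1 now applies, with $c_1=\kappa_1/\sqrt{V_{11}}$ and $c_2=p/(a_+\sqrt{V_{11}})$.

For a spike $\widehat a\ge a_+$, we have $|a_i-\widehat a|\ge a_+-a_i$ for every $i\ge2$. So the dominated convergence argument covers all these indices, and the spike is the only resonance. ∎
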